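# $L^p$ concentration of idempotents on sets of positive measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** An idempotent is a finite sum of distinct exponentials. We prove that, if $p>0$ is not an even integer, an idempotent can place an arbitrarily large proportion of its $L^p$ mass on any symmetric set of positive measure. This solves a problem of Bonami and Révész. For $p\le 1/2$, no positive proportion was known. More generally, the normalized densities $|f|^p$ of a single idempotent can weakly approximate arbitrary even probability densities, prescribed independently for finitely many such exponents. We also prove, for every $p$, the conjecture of Anderson, Ash, Jones, Rider and Saffari that arcs and sets of positive measure have the same concentration constant.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, $e(x)=e^{2\pi ix}$ and $2\mathbb N=\{2,4,\dots\}$. An *idempotent* is a function $f(x)=\sum_{h\in H}e(hx)$, where $H\subset\mathbb Z$ is finite and nonempty. It has *gaps larger than $N$* if distinct elements of $H$ differ by more than $N$. For $0<p<\infty$ and measurable $E\subset\mathbb T$, put

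$$\rho_p(f)=\frac{|f|^p}{\int_{\mathbb T}|f|^p},\qquad K_p(E)=\sup_{f\text{ idempotent}}\int_E\rho_p(f).$$

Since $|f|$ is even, it is natural to consider symmetric sets, $E=-E$. Following [BR1], define four constants as infima of $K_p(E)$ over symmetric sets:

- $c_p$, over nonempty open sets;
- $\gamma_p$, over sets of positive measure;
- $c_p(a)$, over open sets containing $a$;
- $\gamma_p(a)$, over measurable sets having $a$ as a density point.

A superscript $+$ means that idempotents are replaced by all nonzero trigonometric polynomials with nonnegative coefficients.

### Previously known results

The problem arose from work of Ash and Cowling on convolution operators of restricted weak type. Pichorides, Montgomery and Kahane gave early lower bounds; see [AAJRS] for the history. To my knowledge, the best previous results are the following.

- Ash, Jones and Saffari [AJS] and Déchamps-Gondim, Lust-Piquard and Queffélec [DLQ] proved that
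$$\gamma_2=c_2=\max_{x>0}\frac{2\sin^2x}{\pi x}=0.4613\ldots$$
The latter authors also showed that $c_2^+=1/2$.
- Anderson, Ash, Jones, Rider and Saffari [AAJRS] proved that $\gamma_p>0$ for $p>1$.
- For $p\notin2\mathbb N$, Bonami and Révész [BR1] proved that $c_p=\gamma_p^+=1$, and that $\gamma_p=1$ **if $p>1$**. They proved that $\gamma_p>0$ **if $p>1/2$**. For $k\ge2$ they obtained $0.483<\gamma_{2k}\le c_{2k}\le1/2$, with $\gamma_4>0.495$.
- In [BR2] they proved that $\gamma_1>0.96$.

These papers leave three questions open.

1. Is $\gamma_p>0$ for $p\le1/2$, and is $\gamma_p=1$ for $1/2<p\le1$? This is posed in [BR1, §1], and $\gamma_1=1$ is conjectured in [BR2, §1].
2. Let $C_p$ be the infimum of $K_p(E)^{1/p}$ over all sets of positive measure, and $C_p^*$ the infimum over all nondegenerate arcs. It is conjectured in [AAJRS, §1.2] that $C_p=C_p^*$ for $p\ge1$. After [BR1], the cases $p=1,4,6,8,\dots$ remained open.
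3. Is $a\mapsto\gamma_p(a)$ upper semicontinuous [BR1, §1]?

### New results

We settle the first two questions completely, and the third for every $p\ne2$.

**Theorem 1.** Let $P\subset(0,\infty)$ be finite. For each $p\in P$, let $w_p$ be an even probability density on $\mathbb T$, with $w_p=1$ if $p\in2\mathbb N$. Let $\mathcal F\subset L^\infty(\mathbb T)$ be finite, and let $\varepsilon,N>0$. Then there are positive integers $\lambda_1,\dots,\lambda_J$ such that

$$f(x)=\prod_{j=1}^J\bigl(1+e(\lambda_jx)\bigr)$$

is an idempotent with gaps larger than $N$, and

$$\Bigl|\int_{\mathbb T}\varphi\,\bigl(\rho_p(f)-w_p\bigr)\Bigr|<\varepsilon\qquad(p\in P,\ \varphi\in\mathcal F).$$

Even exponents do require a restriction, because $\rho_{2k}(f)$ has nonnegative Fourier coefficients. Taking $w_p=1_E/|E|$ and $\varphi=1_E$ answers the first question.

**Corollary 2.** If $p>0$ and $p\notin2\mathbb N$, then $K_p(E)=1$ for every symmetric set $E$ of positive measure. In particular, $\gamma_p=1$ for all $0<p\le1$.

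Theorem 1 also goes beyond the known results for $p>1$. For example, one idempotent can have almost all its $L^3$ mass on one given symmetric set and almost all its $L^5$ mass on a disjoint one.

To treat even exponents, write $\mathbb Z_q=\mathbb Z/q\mathbb Z$ and $\mathbb Z_\infty=\mathbb Z$. Let $\mathcal A_q$ be the class of nonzero continuous positive definite functions $\Phi$ on $\mathbb Z_q\times\mathbb T$ such that $\Phi(k,\cdot)=0$ for all but finitely many $k$. Set

$$A_k(\Phi)=\int_{\mathbb T}|\Phi(k,y)|^p\,dy,\qquad 
\Lambda_p(q)=\sup_{\Phi\in\mathcal A_q}\frac{\sum_{k\in\{1,-1\}}A_k(\Phi)}{\sum_{k\in\mathbb Z_q}A_k(\Phi)}.$$

Here $\{1,-1\}$ is a subset of $\mathbb Z_q$, so it has one element when $q\le2$.

**Theorem 3.** Let $p>0$, $p\ne2$. If $a\in\mathbb T$ has order $q\in\{1,2,\dots,\infty\}$, then

$$\gamma_p(a)=c_p(a)=\gamma_p^+(a)=c_p^+(a)=\Lambda_p(q).\tag{1}$$

The function $a\mapsto\gamma_p(a)$ is upper semicontinuous, and

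$$\gamma_p=c_p=\gamma_p^+=c_p^+=\Lambda_p(\infty).\tag{2}$$

These values do not change if arbitrarily large gaps are required. For $p>2$ and $3\le q<\infty$,

$$\Lambda_p(\infty)\le\Lambda_p(q)\le\Bigl(\frac{\pi/q}{\sin(\pi/q)}\Bigr)^p\Lambda_p(\infty).\tag{3}$$

**Corollary 4.** $C_p=C_p^*$ for every $0<p<\infty$.

We do not evaluate $\Lambda_{2k}(\infty)$ for $k\ge2$. Its numerical value remains open.

### Method and credit

A related computation is that of the discrete entropy of Chebyshev polynomials by Aptekarev, Dehesa, Martínez-Finkelshtein and Yáñez [ADMY]. They treat the power sums $\sum_j\cos^p(hj)$ as Riemann sums and extract the entropy from the quadrature error. The leading term of that error is $\zeta(-p)h^p$, which for $p>0$ vanishes exactly at the even integers.

The same sums, on a shifted grid, appear in our building block. We realize a smoothed Riemann sum as the marginal of a multivariate idempotent. The logarithm of this marginal is, up to a constant, almost a small multiple of a cosine, and either sign is available. Multiplying dilated copies then produces any even profile. This avoids the Diophantine approximation responsible for the restriction $p>1/2$ in [BR1].

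The passage from marginals to one variable (Lemma 6) is taken from [BR1], where the idea is credited to Tao. The sign changes in the Fourier coefficients of $|\cos|^p$ were used for the majorant problem by Mockenhaupt and Schlag [MS], and in [BR1] to create peaks at $0$ and $1/2$. Random rounding for $p>2$ also appears in [BR1, BR2]. The new steps are the density statement in Proposition 8 and the change of scale in Propositions 11 and 12.

## 2. The error in the Riemann sums of $|\cos|^p$

For $p>0$, let

$$g_p(y)=|1+e(y)|^p=|2\cos\pi y|^p,\qquad I_p=\int_{\mathbb T}g_p,\qquad \beta_p(k)=\widehat g_p(k)/I_p.$$

The sequence $\beta_p$ is real and even, and $\beta_p(0)=1$. Consider the shifted Riemann sum

$$S_{p,n}(t)=\frac1n\sum_{j=0}^{n-1}g_p\Bigl(\frac{t+j}{n}\Bigr).$$

For even $n$ and $t=0$, this is the power sum of [ADMY], up to normalization and an endpoint term.

**Lemma 5.** The sequence $\beta_p$ is absolutely summable, and

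$$S_{p,n}(t)=I_p\Bigl(1+2\sum_{k\ge1}\beta_p(nk)\cos2\pi kt\Bigr).\tag{4}$$

Moreover:

(a) The number $r_p:=\beta_p(1)=p/(p+2)$ is strictly increasing in $p$, and $|\beta_p(k)|\le|\beta_p(2)|<r_p$ for $k\ge2$.

(b) If $p\notin2\mathbb N$ and $n>p/2$, then $\beta_p(n)\beta_p(n+1)<0$.

(c) If $p\in2\mathbb N$ and $n>p/2$, then $\beta_p(n)=0$.

*Proof.* The function $\cos^{p+1}(\pi y)e^{-i\pi(2k+1)y}$ vanishes at $y=\pm1/2$. Integrating its derivative over $[-1/2,1/2]$ gives

$$(p+1)\bigl(\beta_p(k)-\beta_p(k+1)\bigr)=(2k+1)\bigl(\beta_p(k)+\beta_p(k+1)\bigr).$$

This is the classical recurrence

$$\beta_p(k+1)=\frac{p-2k}{p+2k+2}\,\beta_p(k)\qquad(k\ge0).$$

The multiplier has modulus less than one. It vanishes only when $p=2k$, and it is negative when $k>p/2$. This proves (a), (b) and (c).

For $k\ge p/2$, the recurrence gives

$$p\bigl(|\beta_p(k)|+|\beta_p(k+1)|\bigr)=2k|\beta_p(k)|-2(k+1)|\beta_p(k+1)|.$$

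Summability follows by telescoping. Finally, averaging the Fourier series of $g_p$ over the points $(t+j)/n$ leaves only the frequencies divisible by $n$. This gives (4). ∎

## 3. Marginals of multivariate idempotents

Call a function on $\mathbb T\times\mathbb T^d$ *admissible* if it is a nonempty finite sum

$$F(x,y)=\sum_l e(\mu_lx+\omega_l\cdot y),$$

where $\mu_l\in\mathbb Z$ and the vectors $\omega_l\in\mathbb Z^d$ are distinct. Its *marginals* are

$$W_p^F(x)=\int_{\mathbb T^d}|F(x,y)|^p\,dy.$$

They are continuous. They are even because $F(-x,-y)=\overline{F(x,y)}$. They are strictly positive because $F(x,\cdot)$ is a nonzero polynomial for each $x$.

**Lemma 6** (see [BR1]). Let $F$ be admissible, and for positive integers $R$ put

$$f_R(x)=F(x,Rx,R^2x,\dots,R^dx).$$

For every $N$, and all sufficiently large $R$, the function $f_R$ is an idempotent with gaps larger than $N$. For all $p>0$ and $\varphi\in L^\infty(\mathbb T)$,

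$$\lim_{R\to\infty}\int_{\mathbb T}\varphi|f_R|^p=\int_{\mathbb T}\varphi\,W_p^F.$$

*Proof.* The difference between the frequencies of two terms of $f_R$ is a nonconstant polynomial in $R$. This proves the first assertion.

For the second, we show that every continuous $\Psi$ on $\mathbb T^{1+d}$ satisfies

$$\int\varphi(x)\Psi(x,Rx,\dots,R^dx)\,dx\longrightarrow\iint\varphi(x)\Psi(x,y)\,dy\,dx.$$

By uniform approximation, it suffices to take $\Psi=e(mx+v\cdot y)$. If $v=0$, the two sides are equal. If $v\ne0$, the right side is zero and the left side tends to zero by the Riemann–Lebesgue lemma. Now take $\Psi=|F|^p$. ∎

A *cube* is a product

$$F(x,y)=\prod_{j=1}^J\bigl(1+e(m_jx+v_j\cdot y)\bigr),\qquad m_j\in\mathbb Z,\quad v_j\in\mathbb Z^d,$$

in which the $2^J$ subset sums of the $v_j$ are distinct. Cubes are admissible, and two operations preserve them:

- **Product.** The cube $F(x,y)G(x,y')$, with disjoint sets of auxiliary variables $y,y'$, has marginals $W_p^FW_p^G$.
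- **Dilation.** For an integer $m\ge1$, the cube $F(mx,y)$ has marginals $W_p^F(mx)$.

For $n\ge2$ and $L\ge1$, define

$$F_{n,L}(x,y)=\bigl(1+e(x-ny_1-y_2-\dots-y_L)\bigr)\prod_{j=1}^L\bigl(1+e(y_j)\bigr).$$

**Lemma 7.** The function $F_{n,L}$ is a cube. For fixed $p>0$ and $n\ge2$,

$$\log W_p^{F_{n,L}}(x)=(L+1)\log I_p+r_p^L\bigl(2\beta_p(n)\cos2\pi x+o(1)\bigr)\tag{5}$$

as $L\to\infty$, uniformly in $x$. If $p\in2\mathbb N$ and $n>p/2$, the marginal is constant for every $L$.

*Proof.* The vectors $v_j$ are the standard basis vectors together with $v=-(n,1,\dots,1)$. The first coordinate of a subset sum lies in $\{0,1\}$ if $v$ is absent, and in $\{-n,1-n\}$ if $v$ is present. These sets are disjoint. Hence the sum determines whether $v$ occurs, and then determines the whole subset.

For continuous $\psi$ on $\mathbb T$, a change of variables gives

$$\int_{\mathbb T}g_p(y_1)\psi(ny_1)\,dy_1=\int_{\mathbb T}S_{p,n}(t)\psi(t)\,dt.$$

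The marginal is therefore the Riemann sum $S_{p,n}$ convolved with $L$ copies of $g_p$. By (4),

$$W_p^{F_{n,L}}(x)=I_p^{L+1}\Bigl(1+2\sum_{k\ge1}\beta_p(nk)\beta_p(k)^L\cos2\pi kx\Bigr).$$

By Lemma 5(a) and summability, the terms with $k\ge2$ contribute $O(|\beta_p(2)|^L)=o(r_p^L)$ inside the parentheses. Since $r_p^L\to0$, taking logarithms gives (5). The last assertion follows from Lemma 5(c). ∎

## 4. Proof of Theorem 1

Fix $P$, and let $p_1<\dots<p_s$ be its elements outside $2\mathbb N$. Let $\mathcal C$ be the class of cubes whose marginals are constant for every $p\in P\cap2\mathbb N$. This class is closed under products and dilations.

Let $X$ be the Banach space of real, even, continuous functions on $\mathbb T$ with mean zero. For $F\in\mathcal C$, put

$$U(F)=\Bigl(\log W_{p_i}^F-\int_{\mathbb T}\log W_{p_i}^F\Bigr)_{i=1}^s\in X^s.$$

**Proposition 8.** The set $U(\mathcal C)$ is dense in $X^s$.

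*Proof.* Let $\Sigma$ be its closure. The map $U$ turns products into sums, so $\Sigma$ is closed under addition. It contains $0=U(1+e(y))$.

For $1\le i\le s+1$, let $X_i\subset X^s$ be the subspace on which the first $i-1$ coordinates vanish. We prove that $X_i\subset\Sigma$ by descending induction. This holds for $X_{s+1}=\{0\}$.

Suppose that $X_{i+1}\subset\Sigma$. Fix an integer $m\ge1$ and a real number $t\ne0$. By Lemma 5(b), there is an integer $n\ge2$, with $n>\frac12\max P$, such that $\beta_{p_i}(n)$ has the sign of $t$. Put

$$N_L=\Bigl\lfloor\frac{t}{2\beta_{p_i}(n)\,r_{p_i}^L}\Bigr\rfloor .$$

Then $N_L\to+\infty$ as $L\to\infty$. Let $G_L$ be the product of $N_L$ copies of $F_{n,L}(mx,\cdot)$, in disjoint auxiliary variables. By Lemma 7, $G_L\in\mathcal C$, and the $j$th coordinate of $U(G_L)$ is

$$N_L\,r_{p_j}^L\bigl(2\beta_{p_j}(n)\cos2\pi mx+o(1)\bigr).$$

For $j=i$, this converges uniformly to $t\cos2\pi mx$. For $j<i$, it converges uniformly to zero, because $r_{p_j}<r_{p_i}$.

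The coordinates with $j>i$ may be large. For each fixed $L$, however, we can cancel them exactly by adding an element of $X_{i+1}\subset\Sigma$. The resulting vector still belongs to $\Sigma$. Letting $L\to\infty$ gives

$$(0,\dots,0,\ t\cos2\pi mx,\ 0,\dots,0)\in\Sigma,$$

with the nonzero entry in position $i$.

By Fejér's theorem, finite sums of the functions $t\cos2\pi mx$ are dense in $X$. So $\Sigma$ contains every vector supported in coordinate $i$. Together with $X_{i+1}\subset\Sigma$, this gives $X_i\subset\Sigma$. The case $i=1$ is the proposition. ∎

*Proof of Theorem 1.* Strictly positive, continuous, even probability densities are dense in $L^1$ among all even probability densities. Each has the form $\exp(u)/\int\exp(u)$ with $u\in X$, and this expression depends continuously on $u$. By Proposition 8, for every $\eta>0$ there is therefore $F\in\mathcal C$ such that

$$\Bigl\|\frac{W_p^F}{\int W_p^F}-w_p\Bigr\|_1<\eta\qquad(p\in P).$$

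For $p\in P\cap2\mathbb N$, the left side is zero by the definition of $\mathcal C$. Choose $\eta$ so that $\eta\|\varphi\|_\infty<\varepsilon/2$ for all $\varphi\in\mathcal F$.

Apply Lemma 6 to this fixed $F$, with the test functions in $\mathcal F\cup\{1\}$. For large $R$, the idempotent $f_R$ has the required gaps and satisfies all the required inequalities.

It is a product of factors $1+e(\lambda_jx)$ with $\lambda_j\ne0$. Replacing each $\lambda_j$ by $|\lambda_j|$ multiplies $f_R$ by a character, which changes neither its modulus nor its gaps. ∎

Proposition 8 also strengthens the theorem of Mockenhaupt and Schlag [MS] that changing the signs in an idempotent can increase its $L^p$ norm when $p>2$ is not even.

**Corollary 9.** Let $p_1,\dots,p_s$ be distinct positive numbers outside $2\mathbb N$, and let $t_1,\dots,t_s,\varepsilon>0$. There are an idempotent $f$ and a polynomial $g$, obtained from $f$ by changing the signs of some coefficients, such that

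$$\bigl|\,\|g\|_{p_i}/\|f\|_{p_i}-t_i\,\bigr|<\varepsilon\qquad(1\le i\le s).$$

*Proof.* Choose a cube $F$ with $U(F)$ close to $\bigl(-\tfrac12p_i\log t_i\cdot\cos2\pi x\bigr)_i$. Then $W_{p_i}^F(1/2)/W_{p_i}^F(0)$ is close to $t_i^{p_i}$. Take

$$f(x)=F(0,Rx,\dots,R^dx),\qquad g(x)=F(1/2,Rx,\dots,R^dx).$$

For large $R$, these have the required form. The limit in the proof of Lemma 6 gives $\|f\|_{p_i}^{p_i}\to W_{p_i}^F(0)$ and $\|g\|_{p_i}^{p_i}\to W_{p_i}^F(1/2)$. ∎

## 5. Proofs of Theorem 3 and Corollary 4

A polynomial concentrated near $\pm a$ may put its mass in the holes of a measurable set. To avoid this, we record its behaviour near the points $ka$ in an auxiliary variable. We can then rebuild it at any sufficiently small scale, where Lebesgue density applies.

For a nonzero continuous function $F$ on $\mathbb T\times\mathbb T^d$, write

$$M_E(F)=\frac{\int_{E\times\mathbb T^d}|F|^p}{\int_{\mathbb T\times\mathbb T^d}|F|^p}.$$

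Lemma 6 shows that $K_p(E)\ge M_E(F)$ for admissible $F$, even if arbitrarily large gaps are required.

**Lemma 10.** Let $p>2$. If $F\in C(\mathbb T^2)$ is nonzero and has nonnegative Fourier coefficients, then $K_p(E)\ge M_E(F)$ for every measurable $E$. This remains true if arbitrarily large gaps are required.

*Proof.* By taking Fejér means and normalizing, we may assume that $F$ is a polynomial whose coefficients sum to one. Thus $F(x,y)=\mathbb E\,e(\mu x+\omega y)$ for a random vector $(\mu,\omega)\in\mathbb Z^2$. Take independent copies $(\mu_l,\omega_l)$ and put

$$G_n(x,y,z)=\sum_{l=1}^ne(\mu_lx+\omega_ly+lz),\qquad D_n(z)=\sum_{l=1}^ne(lz).$$

Every realization of $G_n$ is admissible, since the vectors $(\omega_l,l)$ are distinct.

At each point, $G_n-FD_n$ is a sum of $n$ independent mean-zero variables of modulus at most $2$. By the Marcinkiewicz–Zygmund inequality, its $p$th absolute moment is at most $B_pn^{p/2}$, where $B_p$ depends only on $p$. Integrating over $\mathbb T^3$, we find a realization with

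$$\|G_n-FD_n\|_p^p\le B_pn^{p/2}.$$

On the other hand, $\operatorname{Re}D_n(z)\ge n/2$ for $|z|\le1/(6n)$. Hence $\|D_n\|_p^p\ge2^{-p}n^{p-1}/3$. Since $p>2$, it follows that $\|G_n-FD_n\|_p=o(\|D_n\|_p)$.

Minkowski's inequality now gives

$$\frac{\|G_n\|_{L^p(E\times\mathbb T^2)}}{\|D_n\|_p}\longrightarrow\|F\|_{L^p(E\times\mathbb T)}.$$

The same holds with $\mathbb T$ in place of $E$. Thus $M_E(G_n)\to M_E(F)$, and Lemma 6 finishes the proof. ∎

Write $\|x\|$ for the distance from $x$ to $0$ in $\mathbb T$. For $0<\delta<1/2$ and integers $M\ge2$, the triangle functions

$$\Delta_\delta(x)=(1-\|x\|/\delta)_+,\qquad \tau_M(k)=(1-|k|/M)_+$$

are positive definite on $\mathbb T$ and $\mathbb Z$, respectively. We use two standard facts. Products of positive definite functions are positive definite. A continuous, compactly supported, positive definite function has a nonnegative Fourier transform.

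In the next two propositions, $a\in\mathbb T$ has order $q$. Thus $k\mapsto ka$ is an injective homomorphism from $\mathbb Z_q$ to $\mathbb T$.

**Proposition 11.** If $p>2$, then $\gamma_p(a)\ge\Lambda_p(q)$.

*Proof.* Let $E$ be symmetric with density point $a$. Then $-a$ is also a density point. Given $\Phi\in\mathcal A_q$, define

$$F_\delta(x,y)=\sum_{k\in\mathbb Z_q}\Phi(k,y)\,\Delta_\delta(x-ka).$$

Its Fourier coefficients are

$$\widehat F_\delta(m,l)=\widehat\Delta_\delta(m)\sum_k\int_{\mathbb T}\Phi(k,y)\,e(-mka-ly)\,dy.$$

The second factor is the Fourier transform of $\Phi$ at the character $(k,y)\mapsto e(mka+ly)$. Both factors are therefore nonnegative.

For small $\delta$, the finitely many translates of $\Delta_\delta$ that occur have disjoint supports. Then $F_\delta\ne0$ and

$$\int_{\mathbb T}|F_\delta(x,y)|^p\,dy=\sum_kA_k(\Phi)\,\Delta_\delta(x-ka)^p.$$

Each function $\Delta_\delta(x-ka)^p$ has integral $2\delta/(p+1)$. For $k=\pm1$, its integral outside $E$ is at most

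$$|(ka-\delta,ka+\delta)\setminus E|=o(\delta).$$

Lemma 10 gives

$$K_p(E)\ge\liminf_{\delta\to0}M_E(F_\delta)\ge\frac{\sum_{k\in\{1,-1\}}A_k(\Phi)}{\sum_kA_k(\Phi)}.$$

Take the supremum over $\Phi$ and the infimum over $E$. ∎

**Proposition 12.** For every $p>0$, we have $c_p^+(a)\le\Lambda_p(q)$.

*Proof.* Fix $M\ge2$. Put $\tau=\tau_M$ if $q=\infty$, and $\tau=1$ otherwise. Choose $\delta$ so small that the arcs $(ka-\delta,ka+\delta)$, for $k\in\mathbb Z_q$ with $\tau(k)\ne0$, are disjoint. For $0<\eta<\delta$, let

$$E_\eta=(a-\eta,a+\eta)\cup(-a-\eta,-a+\eta).$$

Let $f$ be any nonzero trigonometric polynomial with nonnegative coefficients, and define

$$\Phi(k,y)=\tau(k)\,\Delta_\delta(y)\,f(ka+y).$$

Each factor is positive definite on $\mathbb Z_q\times\mathbb T$, and $\Phi(0,0)=f(0)>0$. Hence $\Phi\in\mathcal A_q$. Since the arcs are disjoint,

$$\sum_kA_k(\Phi)\le\int_{\mathbb T}|f|^p.$$

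Restricting the integrals to $\|y\|<\eta$ gives

$$\sum_{k\in\{1,-1\}}A_k(\Phi)\ge(1-1/M)^p(1-\eta/\delta)^p\int_{E_\eta}|f|^p.$$

These two estimates hold for every $f$, so

$$c_p^+(a)\le(1-1/M)^{-p}(1-\eta/\delta)^{-p}\Lambda_p(q).$$

Let $\eta\to0$, and then let $M\to\infty$. ∎

*Proof of Theorem 3.* By definition, $c_p(a)$ and $\gamma_p^+(a)$ both lie between $\gamma_p(a)$ and $c_p^+(a)$. Proposition 12 gives $c_p^+(a)\le\Lambda_p(q)$. The inequality $\gamma_p(a)\ge\Lambda_p(q)$ follows from Proposition 11 if $p>2$, and from Corollary 2 if $p<2$. This proves (1). Both lower bounds allow arbitrarily large gaps.

The function $a\mapsto c_p(a)$ is upper semicontinuous, because an open set containing $a$ also contains all nearby points. By (1), the same is true of $\gamma_p(a)$.

Every nonempty open set contains an irrational point, so $c_p(a)\ge\Lambda_p(\infty)$ for all $a$. This gives the left inequality in (3). Each global constant is the infimum of the corresponding local constants; for measurable sets, this is the Lebesgue density theorem. Thus (2) follows.

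For the right inequality in (3), let

$$\sigma(k)=q\int_{-1/(2q)}^{1/(2q)}e(kt)\,dt=\frac{\sin(\pi k/q)}{\pi k/q},\qquad\sigma(0)=1.$$

This function is positive definite on $\mathbb Z$. The identity $\sum_j(x+j)^{-2}=\pi^2/\sin^2\pi x$ shows that, for $p>2$,

$$\sum_{j\in\mathbb Z}|\sigma(k+jq)|^p\le\sum_{j\in\mathbb Z}\sigma(k+jq)^2=1.$$

(When $q$ divides $k$, only the term $\sigma(0)$ is nonzero.) Given $\Phi\in\mathcal A_q$, put

$$\widetilde\Phi(k,y)=\sigma(k)\,\tau_M(k)\,\Phi(k\bmod q,y).$$

Then $\widetilde\Phi\in\mathcal A_\infty$, and

$$\sum_{k\in\mathbb Z}A_k(\widetilde\Phi)\le\sum_{k\in\mathbb Z_q}A_k(\Phi),\qquad A_{\pm1}(\widetilde\Phi)=\sigma(1)^p(1-1/M)^pA_{\pm1}(\Phi).$$

Letting $M\to\infty$ and taking the supremum over $\Phi$ gives $\Lambda_p(\infty)\ge\sigma(1)^p\Lambda_p(q)$. ∎

Thus, for even $p\ge4$, the local concentration level is constant on the irrationals, and at a rational it depends only on the denominator. This parallels the dependence on a greatest common divisor found in [ADMY]. The dependence is genuine: $\Phi=1$ gives $\Lambda_p(3)\ge2/3$, whereas $\Lambda_p(\infty)=c_p\le1/2$ by [BR1].

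*Proof of Corollary 4.* A set $E$ of positive measure contains a set $E'$ of positive measure lying in $(0,1/2)$ or in $(-1/2,0)$. Since $|f|$ is even for every idempotent,

$$K_p(E)\ge K_p(E')=\tfrac12K_p\bigl(E'\cup(-E')\bigr)\ge\tfrac12\gamma_p.$$

A nonempty symmetric open set $V$ contains $J\cup(-J)$ for some open arc $J\subset(0,1/2)$. Hence $(C_p^*)^p\le K_p(J)\le\frac12K_p(V)$. Taking infima, we obtain

$$\tfrac12\gamma_p\le C_p^{\,p}\le(C_p^*)^p\le\tfrac12c_p.$$

The outer terms are equal by Theorem 3 when $p\ne2$, and by [AJS, DLQ] when $p=2$. ∎
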